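\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\fF}{{\mathfrak F}}
\newcommand{\fR}{{\mathfrak R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[Existence of Functorial Divisor Rules]
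{Existence of Functorial Divisor Rules \\ for Polarized Minimal Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every bounded moduli problem of polarized klt minimal models is shown to
carry a functorial divisor rule in the sense of Birkar. The rule can be
chosen so that its moduli morphism is injective. For a normal moduli space
it can be chosen so that the resulting compactification by stable minimal
models dominates any given projective compactification.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A moduli space of polarized minimal models can be compactified by stable
pairs as soon as each variety is provided with a suitable effective divisor.
A polarization is only a divisor class, and admitting all members of a
linear system enlarges the moduli space. One therefore needs a divisor which
is determined by the polarized variety and varies with it. The classical
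example is the theta divisor, on which V.~Alexeev based his compactification
of the moduli space of principally polarized abelian varieties (\cite{al}).
For K3 surfaces, V.~Alexeev and P.~Engel introduced recognizable divisors
and showed that they lead to semitoroidal compactifications (\cite{ae}).
Projective moduli spaces of varieties with a {\em given} divisor are due to
J.~Koll\'ar and C.~Xu (\cite{kx}), componentwise, in the Calabi-Yau case,
and to C.~Birkar (\cite{bi2}) for minimal models of any Kodaira dimension.

In \cite{bi3} Birkar asked whether a polarized variety determines an
effective divisor, and he made the question precise by the notion of a {\em
functorial divisor rule}. Such a rule assigns a relative divisor to every
family of a moduli problem, compatibly with isomorphisms and base change,
and turns it into a family of stable minimal models. He constructed rules
from the evaluation of jets. These are defined on the jet stable locus,
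where the number of sections of the polarization is a certain binomial
coefficient and an interpolation property holds. He verified this for the
general members of several series of examples, and asked for further rules,
for the properties of their moduli morphisms, and for the relations among
the compactifications which they define (\cite[\S 1, Problems (2), (5),
(6)]{bi3}).

We prove that for klt singularities a rule exists on the whole moduli
problem. No relation among the numerical invariants is required, and no
special varieties have to be removed.

Let $\fF_{klt}(\Xi)$ be the functor of klt pairs $(X,B)$ with $K_X+B$
semiample, polarized by a Weil divisor class $A$, with numerical data $\Xi$.
The definitions are recalled in Section~\ref{rules}.

\begin{theorem}\label{main}
Every bounded subfunctor $\fF\subset\fF_{klt}(\Xi)$ carries a functorial
divisor rule. Its divisors $D$ are relatively ample Cartier divisors, and
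there are fixed integers $m,m'>0$ such that $D\sim mA+m'(K_X+B)$ on all
geometric fibers.
\end{theorem}

Suppose that $\fF$ has a coarse moduli scheme $M$, which is separated and of
finite type. A rule $\fR$ induces a morphism $\rho_\fR$ from $M$ to a
projective moduli space $M_{\Xi'}$ of stable minimal models. If $M$ is
normal and $\rho_\fR$ is quasi-finite, the normalization $\ol M_\fR$ of
$M_{\Xi'}$ in the function fields of the components of $M$ is a projective
compactification of $M$ (\cite[Theorem~1.1]{bi3}). Our second result
compares these compactifications with arbitrary ones.

\begin{theorem}\label{compar}
Let $\fF\subset\fF_{klt}(\Xi)$ be bounded, with a separated coarse moduli
scheme $M$ of finite type.
\begin{enumerate}
\item[(i)] There is a rule $\fR$ on $\fF$ such that $\rho_\fR$ is injective
on geometric points. In particular, $M$ is a dense open subscheme of a
projective scheme which is finite over a moduli space of stable minimal
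models.
\item[(ii)] Let $M$ be normal, and let $T$ be any normal projective
compactification of $M$. Then $\fR$ can be chosen in {\rm (i)} such that the
identity of $M$ extends to a morphism $\ol M_\fR\to T$.
\item[(iii)] Assume in {\rm (ii)} that $T$ dominates the compactification
$\ol M_{\fR_1}$ of some rule $\fR_1$, and that none of the pairs $(X_0,B_0)$
which occur over $\ol M_{\fR_1}$ has a log canonical center of dimension
zero. Then $\fR$ can be chosen such that $\ol M_\fR=T$.
\end{enumerate}
\end{theorem}

So the compactifications defined by rules are cofinal among all projective
compactifications, and any two of them have a common refinement of the same
kind.

Our rules involve choices, notably that of a general polynomial. These are
made once for the entire moduli problem. We do not obtain a closed formula
like the one for jet divisors, and we do not decide which varieties are jet
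stable. The klt hypothesis cannot be weakened to log canonical
(Remark~\ref{lc}).

There are two steps in the argument. In the first step we map every variety
of the moduli problem to one fixed projective space, by a finite morphism
which does not depend on a basis of sections. For a very ample class $H$ and
small $t$, {\em every} divisor $D'\in|H|$ gives a stable pair $(X,B+tD')$. A
point $x\in X$ thus defines a morphism from $|H|$ to the projective moduli
space of pointed stable pairs, and we send $x$ to the Chow form of this
morphism. A general hypersurface then cuts out the rule.

The device of treating all members of a linear system at once and descending
along the resulting projective bundle appears in the work of G.~Schumacher
and H.~Tsuji (\cite{st}), with a fiber integral in place of the Chow form.
We use none of the statements of that paper (cf.\ \cite{ko1}). Hypersurfaces
which contain no component of a fiber were studied in great generality by
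O.~Gabber, Q.~Liu and D.~Lorenzini (\cite{gll}). For smooth $X$ and $B=0$
the finite morphisms could also be obtained from E.~Viehweg's
quasi-projectivity theorem (\cite{v}).

In the second step we add to a given rule a small multiple of a divisor,
from which a prescribed parameter can be read off. We then compare stable
reductions to show that the parameter can still be read off, up to finitely
many possibilities, after a degeneration.

\section{Minimal models and divisor rules}\label{rules}
We work over an algebraically closed field $k$ of characteristic zero. As in
\cite{bi3}, base schemes of families are reduced and locally Noetherian, and
the dimension $d$ of the fibers is positive.

A {\em stable pair} is a connected, projective, semi-log canonical (slc)
pair $(X,\Delta)$ with $K_X+\Delta$ ample. In a family $(X,\Delta)\to S$ the
morphism is flat and projective, and $\Delta$ is a fixed rational multiple
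of a relative Mumford divisor. The family is {\em locally stable}, if
$K_{X/S}+\Delta$ is $\QQ$-Cartier and the fibers are slc. It is {\em
stable}, if in addition $K_{X/S}+\Delta$ is relatively ample. Over the local
ring of a smooth curve, with special fiber $X_0$, local stability means that
$(X,\Delta+X_0)$ is slc, and a stable family is determined by its generic
fiber (\cite[Chapter~2]{ko2}).

Numerical data $\Xi=(d,c,\Gamma,\sigma)$ consist of the dimension, a number
$c\in\QQ_{>0}$, a finite set $\Gamma\subset\QQ_{>0}$, and a polynomial
$\sigma\in\QQ[t]$. The following two definitions are those of \cite{bi3}.

\begin{definition}
A {\em polarized minimal model} $(X,B),A$ with data $\Xi$ consists of a
connected, projective slc pair of dimension $d$ and an integral
$\QQ$-Cartier divisor class $A$ such that
\begin{enumerate}
\item[(i)] the coefficients of $B$ lie in $c\ZZ$,
\item[(ii)] $K_X+B$ is semiample, and $A$ is ample over the base of the
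associated contraction $X\to Z$,
\item[(iii)] $\vol(A|_F)\in\Gamma$ for the general fibers $F$ over the
components of $Z$, where a point has volume one,
\item[(iv)] $(K_X+B+tA)^d=\sigma(t)$.
\end{enumerate}
In a {\em $\Xi$-stable minimal model} $(X,B),D$ the class $A$ is replaced by
an effective $\QQ$-Cartier divisor $D$ with coefficients in $c\ZZ$, such
that $(X,B+tD)$ is slc for small $t>0$.
\end{definition}

A family of polarized minimal models is a locally stable family $(X,B)\to S$
with a $\QQ$-Cartier relative Mumford class $A$, taken modulo pull-backs
from $S$, whose geometric fibers are as above. In a family of stable minimal
models, $(X,B+tD)\to S$ is locally stable for all small rational $t\geq0$.
The families of polarized minimal models with klt fibers form the functor
$\fF_{klt}(\Xi)$.

\begin{definition}
A {\em functorial divisor rule} on a subfunctor $\fF$ assigns to every
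family $(X,B),A\to S$ in $\fF$ a divisor $D$, such that $(X,B),D\to S$ is a
family of $\Xi'$-stable minimal models. The data $\Xi'$ do not depend on the
family, and the assignment commutes with isomorphisms and with base change.
\end{definition}

\begin{definition}\label{bounded}
A subfunctor $\fF\subset\fF_{klt}(\Xi)$ is called {\em bounded}, if there
are integers $r,l>0$ with $lc\in\ZZ$ such that
$$
H=rA+l(K_{X/S}+B)
$$
is a relatively very ample Cartier class for all families in $\fF$.
\end{definition}

For Calabi-Yau pairs the required boundedness theorems are proved in
\cite{bi1}, and for klt good minimal models in general we refer to
\cite{ji}. Our proofs use only Definition~\ref{bounded}.

We need the main theorem of \cite{bi2}, together with the boundedness and
the stable reduction theorem, which are proved there in order to establish
it.

\begin{theorem}[Birkar]\label{birkar}
Let $\Xi$ be fixed.
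\begin{enumerate}
\item[(i)] The families of $\Xi$-stable minimal models have a projective
coarse moduli space $M_\Xi$.
\item[(ii)] There is a rational number $\tau(\Xi)>0$ such that $(X,B+tD)$ is
a stable pair for all $\Xi$-stable minimal models and all rational numbers
$0<t\leq\tau(\Xi)$.
\item[(iii)] A $\Xi$-stable minimal model over the generic point of a smooth
curve extends, after a finite base change, to a family of $\Xi$-stable
minimal models near any given point of the curve.
\end{enumerate}
\end{theorem}

The extension in (iii) is unique, because it is a stable family for all
small $t>0$. We call its special fiber the {\em limit}.

\begin{lemma}\label{isrule}
Let $\fF\subset\fF_{klt}(\Xi)$, and let $c'\in\QQ_{>0}$ with $c/c'\in\ZZ$.
Suppose that to every family in $\fF$ a $\QQ$-Cartier divisor $D$ is
assigned, compatibly with isomorphisms and base change, such that $D/c'$ is
an effective relative Mumford divisor. Suppose that on the geometric fibers
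$$
D\equiv\alpha A'+\beta(K_X+B)
$$
for fixed rational numbers $\alpha>0$, $\beta\geq0$, where $A'$ is either
$A$ or the divisor of a given rule. Then $D$ defines a rule.
\end{lemma}

\begin{proof}
Let $\Gamma$ and $\sigma$ be the data which belong to $A'$. On a geometric
fiber $D$ is ample over $Z$, its volume on $F$ lies in the finite set
$\{\alpha^j\gamma;\ \gamma\in\Gamma,\ 0\leq j\leq d\}$, and
$$
(K_X+B+tD)^d=(1+\beta t)^d\,\sigma\Big(\frac{\alpha t}{1+\beta t}\Big).
$$
As $(X,B)$ is klt, so is $(X,B+tD)$ for small $t$. Hence all geometric
fibers are stable minimal models with the same data $\Xi'$. By
Theorem~\ref{birkar}(ii) the family $(X,B+tD)\to S$ is locally stable for
$0\leq t\leq\tau(\Xi')$.
\end{proof}

\begin{remark}\label{lc}
Consider the log canonical pair $(\PP^1,\{0\}+\{\infty\})$, polarized by the
class of a point. The divisor $D$ of a rule would be nonzero and invariant
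under the multiplicative group, hence supported in $\{0,\infty\}$. Then
$(X,B+tD)$ is not log canonical for any $t>0$. So Theorem~\ref{main} fails
for log canonical pairs.
\end{remark}

\section{Pointed stable pairs}
Fix $d$ and rational numbers $e,v>0$. A stable pair $(X,\Delta)$ of
dimension $d$ is {\em of type $(e,v)$}, if the coefficients of $\Delta$ lie
in $e\ZZ$ and $(K_X+\Delta)^d=v$. In a family of this type, $\Delta/e$ is a
relative Mumford divisor. These families are parameterized by a proper
Deligne-Mumford stack with a projective coarse moduli space
(\cite[Chapter~8]{ko2}; the projectivity is due to \cite{fu,kp}). We use
this in the following form.

\begin{proposition}\label{psi}
There are integers $n,b>0$, and for every stable family $(X,\Delta)\to S$ of
type $(e,v)$ a morphism
$$
\psi:X\to\PP^n,
$$
compatible with isomorphisms and base change, such that
$\psi^*\cO(1)\simeq\cO(b(K+\Delta))$ on every geometric fiber. The number
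$b$ can be taken to be a multiple of any given integer.
\end{proposition}

\begin{proof}
Let $\cS$ be the moduli stack with its reduced structure, and let
$(\cU,\Delta)\to\cS$ be the universal family. By \cite{kem} it induces a
proper morphism $U\to M^{st}$ of coarse spaces, where $M^{st}$ is
projective. Since the stacks are of finite type, a multiple of
$K_{\cU/\cS}+\Delta$ is Cartier, and the stabilizers have bounded order. So
a further multiple descends to a line bundle $L$ on $U$.

A fiber of $\cU\to\cS$ maps finitely onto the corresponding fiber of
$U\to M^{st}$. Hence $L$ is relatively ample. A power of $L$, twisted by a
line bundle from $M^{st}$, defines an embedding $U\subset\PP^n$. A stable
family over a reduced base is induced by a morphism to $\cS$, and we take
for $\psi$ the composition $X\to\cU\to U\subset\PP^n$.
\end{proof}

In particular, $\psi$ is finite on each fiber. The image of an irreducible
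component of a fiber has dimension $d$ and degree at most $b^dv$.

\section{Resultants and invariant morphisms}
We denote by $\Res(f_0,\ldots,f_N)$ the resultant of $N+1$ forms of degree
$\delta\geq1$ in $N+1$ variables. It is homogeneous of degree $\delta^N$ in
the coefficients of each form, and it vanishes exactly if the forms have a
common zero in $\PP^N$. A linear substitution of the variables multiplies it
by a power of the determinant (\cite[Chapter~13]{gkz}).

\begin{lemma}\label{result}
Let $G=PGL(N+1)$ act in the standard way on a projective space $P$ of
dimension $N$. Let $V$ be a connected, reduced $G$-scheme of finite type,
and let $\psi:V\times P\to\PP^n$ be invariant under the diagonal action.
Write $\psi^*\cO(1)=L\boxtimes\cO_P(\delta)$. Then there is a $G$-invariant
morphism $\varphi$ from $V$ to a projective space such that
$\varphi^*\cO(1)$ is a positive power of $L$.
\end{lemma}

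\begin{proof}
We have $\delta\geq0$. If $\delta=0$, then $\psi$ factors through $V$, and
we are done. Let $\delta\geq1$. The morphism $\psi$ is given by forms
$F_0,\ldots,F_n$ of degree $\delta$ on $P$ with coefficients in $H^0(V,L)$.
With indeterminates $u=(u_{ij})$ we set
$$
R(x;u)=\Res\Big(\sum_j u_{0j}F_j(x),\ \ldots,\ \sum_j u_{Nj}F_j(x)\Big),
\qquad x\in V.
$$
This is a polynomial in $u$, whose coefficients are sections of
$L^{\otimes(N+1)\delta^N}$. For fixed $x$ the image of $\{x\}\times P$ has
dimension at most $N$, so $N+1$ general linear forms have no common zero on
it. Thus $R(x;u)$ is not the zero polynomial, and its coefficients define a
morphism $\varphi$.

For $g\in G$ we have $\psi(gx,z)=\psi(x,g^{-1}z)$. Hence the forms $F_j(gx)$
arise from the forms $F_j(x)$ by one linear substitution and one common
scalar. So $R(gx;u)$ and $R(x;u)$ differ by a nonzero factor which does not
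depend on $u$, and $\varphi(gx)=\varphi(x)$ for closed points. Since
$G\times V$ is reduced, $\varphi$ is invariant.
\end{proof}

\begin{proposition}\label{phi}
Let $\fF\subset\fF_{klt}(\Xi)$ be bounded. Then there are integers
$n,m_0,m_0'>0$, and for every family $(X,B),A\to S$ in $\fF$ a morphism
$$
\varphi:X\to\PP^n,
$$
compatible with isomorphisms and base change, such that on every geometric
fiber $\varphi^*\cO(1)$ is ample and isomorphic to
$\cO(m_0A+m_0'(K_X+B))$.
\end{proposition}

\begin{proof}
Let $H$ be as in Definition~\ref{bounded}. The degree $H^d$ is determined by
$\sigma$, and varieties of given dimension and degree form a bounded family.
After replacing $H$ by a fixed multiple, we can assume that it has no higher
cohomology on the fibers, and only finitely many Hilbert polynomials occur.
The degree
$$
B\cdot H^{d-1}=(K_X+B)\cdot H^{d-1}-K_X\cdot H^{d-1}
$$
is determined by $\sigma$ and the Hilbert polynomial.

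We fix one of these polynomials, and set $N+1=h^0(X,H)$ and $G=PGL(N+1)$.
Consider the locally stable families of irreducible klt pairs in $\PP^N$
with the given Hilbert polynomial and degree of $B$, for which $B/c$ is a
relative Mumford divisor, and whose fibers are embedded by a complete linear
system without higher cohomology. On reduced bases, relative Mumford
divisors of given degree are representable, and so is the condition of local
stability (\cite[Chapter~4]{ko2}). The remaining conditions are open. So
these families are represented by a reduced scheme $W_0$ of finite type. The
group $G$ acts on $W_0$ and on the universal family.

Let $P$ be the space of hyperplanes in $\PP^N$. No hyperplane contains a
fiber. Hence the universal hyperplane section $D'$ is a relative Cartier
divisor on the family over $W_0\times P$. For $t>0$ the points of
$W_0\times P$ at which $(X,B+tD')$ is klt form an open set. As $t$ decreases
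to zero, these sets increase and exhaust $W_0\times P$, because all pairs
$(X,B)$ are klt. By the Noetherian property we can fix a rational $t>0$ such
that
\begin{equation}\label{allklt}
(X,B+tD')\ \text{ is klt at all points of }\ W_0\times P.
\end{equation}

For the members of $\fF$ the divisor $K_X+B+tH$ is ample, since $K_X+B$ is
nef, and its volume $v$ is determined by $\sigma$. Let $W\subset W_0$ be the
invariant open set where $K_X+B+tH$ is ample of volume $v$, and let $X_W$ be
the total space of the universal family over $W$. By (\ref{allklt})
$$
(X_W\times P,\ B+tD')\to W\times P
$$
is a $G$-equivariant stable family of type $(e,v)$, for any $e$ with
$c,t\in e\ZZ$. Proposition~\ref{psi} yields an invariant morphism $\psi$
from $X_W\times P$ to a projective space. We can assume that $bt$ and $bc$
are integers. On the fibers, $\psi^*\cO(1)$ is the ample line bundle
$\cO(b(K_X+B+tH))$.

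The scheme $X_W$ is reduced, and its connected components are invariant. We
apply Lemma~\ref{result} to each of them, for each of the Hilbert
polynomials. We then compose these finitely many morphisms with Veronese
maps and linear embeddings. This gives invariant morphisms
$\varphi_W:X_W\to\PP^n$ to one projective space such that
$$
\varphi_W^*\cO(1)\simeq\cO\big(a(K_X+B+tH)\big)
$$
on all fibers, with the same multiple $a$ of $b$. This class has the
asserted form.

Finally let $p:X\to S$ underlie a family in $\fF$. Locally on $S$ the
Hilbert polynomial is constant, and a basis of $p_*\cO_X(H)$ defines
morphisms $S\to W$ and $X\to X_W$. Two choices, of the basis or of the line
bundle which represents $H$, differ by a morphism $S\to G$. Hence the
compositions with $\varphi_W$ agree. They glue to a morphism $\varphi$,
which for the same reason is compatible with isomorphisms and base change.
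\end{proof}

\begin{remark}
For $\delta\geq1$, the condition $R(x;u)=0$ says that there is a divisor
$D'\in|H|$ for which the pointed stable pair $(X,B+tD',x)$ lies in the
linear subspace given by $u$. The jet divisors of \cite{bi3} are incidence
conditions of a similar kind, where $D'$ is required to have a given
multiplicity at $x$. That condition is fixed, and for special $X$ it can
hold at all points. The linear subspace can be moved.
\end{remark}

\section{General hypersurfaces}
For a bihomogeneous form $Q$ on $\PP^n\times\PP^q$ and a point $y\in\PP^q$
we write $Q_y=Q(\,\cdot\,,y)$. This form is defined up to a scalar.

\begin{lemma}\label{general}
Let $n,h>0$, and let $T\subset\PP^q$ be a closed subscheme. For large
$\kappa$, a general form $Q$ of bidegree $(\kappa,1)$ has the following
properties over every algebraically closed extension of $k$. For all
integral curves $C\subset\PP^n$ of degree at most $h$, and all $y,y'\in T$:
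\begin{enumerate}
\item[(a)] $Q_y$ does not vanish identically on $C$,
\item[(b)] if $Q_y$ and $Q_{y'}$ have the same zero set on $C$, then $y=y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The curves $C$ are parameterized by a constructible subset $\cC$ of finitely
many Chow varieties. Let
$$
\kappa>\dim\cC+2\dim T,
$$
and let $V$ be the vector space of all forms $Q$. For given $C$ we denote by
$V_C$ the space of restrictions to $C$ of forms of degree $\kappa$. Any
$\kappa+1$ distinct points impose independent conditions on these forms, so
$\dim V_C\geq\kappa+1$.

The map $Q\mapsto Q_y|_C$ is onto $V_C$. Hence for fixed $C$ and $y$,
property (a) fails in codimension at least $\kappa+1$.

For $y\neq y'$ the map $Q\mapsto(Q_y|_C,Q_{y'}|_C)$ is onto
$V_C\oplus V_C$, as linear forms separate $y$ and $y'$. Suppose that
$f\neq0$ and $f'$ in $V_C$ have the same zero set. On the normalization of
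$C$, the divisor of $f'$ has the same degree and support as that of $f$.
This leaves finitely many possibilities, and each of them determines $f'$ up
to a scalar. So the pairs with the same zero set form a set of dimension at
most $\dim V_C+1$. For fixed $C,y,y'$, property (b) therefore fails in
codimension at least $\kappa$.

The points of $V\times\cC\times T\times T$ where (a) or (b) fails form a
constructible set. Its dimension is less than $\dim V$ by the choice of
$\kappa$. Any $Q$ outside the closure of its image in $V$ has the required
properties, also after a field extension.
\end{proof}

A subvariety of positive dimension and degree at most $h$ contains an
integral curve of degree at most $h$, namely a component of a linear
section. So (a) and (b) hold for all such subvarieties.

\section{Existence of divisor rules}
\begin{proof}[Proof of Theorem~\ref{main}]
Let $\varphi$ be as in Proposition~\ref{phi}. It is finite on each geometric
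fiber. The image of the fiber has dimension $d$, and its degree is at most
$$
h=\big(m_0A+m_0'(K_X+B)\big)^d,
$$
a number which is determined by $\sigma$. We apply Lemma~\ref{general},
where $T$ is a point, and get a hypersurface $\{Q=0\}\subset\PP^n$ of degree
$\kappa$ which contains none of these images. For a family in $\fF$ we set
$$
D=\varphi^*\{Q=0\}.
$$
The fibers are integral, and none of them is contained in $D$. So $D$ is a
relative effective Cartier divisor. It is a relative Mumford divisor,
because the fibers are normal. It commutes with isomorphisms and base
change, since $\varphi$ does. On the geometric fibers it is ample and
linearly equivalent to $\kappa m_0A+\kappa m_0'(K_X+B)$. By
Lemma~\ref{isrule} it defines a rule.
\end{proof}

\begin{corollary}\label{qf}
If $\fF$ has a separated coarse moduli scheme $M$ of finite type, the moduli
morphism of this rule is quasi-finite. In particular, $M$ has a projective
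compactification.
\end{corollary}

\begin{proof}
We argue as in \cite{bi3} for jet divisors. The stable minimal model
$(X,B),D$ determines the class $mA$. The $m$-torsion subgroup of the divisor
class group of $X$ is a quotient of the finite group $H^1(X_{reg},\mu_m)$.
So there are only finitely many possibilities for $A$. The last statement
follows from Zariski's main theorem and Theorem~\ref{birkar}(i).
\end{proof}

\section{Rules depending on a parameter}\label{param}
Let $\fR_1$ be any rule on a subfunctor $\fF\subset\fF_{klt}(\Xi)$. We
denote its divisors by $D_1$, and its data by
$\Xi_1=(d,c_1,\Gamma_1,\sigma_1)$. Let $T\subset\PP^q$ be a projective
scheme, and let $\mu:\fF\to T$ be a natural transformation. So a family over
$S$ comes with a morphism $\mu:S\to T$. We construct a rule which records
$\mu$.

We set
$$
t_1=\tfrac12\,\tau(\Xi_1),\qquad \Delta=B+t_1D_1 .
$$
For every $\Xi_1$-stable minimal model, $(X,\Delta)$ is a stable pair of a
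fixed type $(e,v)$, and
\begin{equation}\label{slack}
(X,B+2t_1D_1)\ \text{ is slc.}
\end{equation}
In particular $(X,\Delta)$ is klt, if $(X,B)$ is klt. Let $\psi$, $n$ and
$b$ be given by Proposition~\ref{psi} for this type.

The stable pairs of type $(e,v)$ are the fibers of a family over a scheme of
finite type. After a stratification and finite coverings of the strata, this
family has a simultaneous normalization and log resolution. Hence the log
canonical centers of these pairs form a bounded family. We choose
$h\geq b^dv$ so that their images under $\psi$ have degree at most $h$. Then
we choose $Q$ of bidegree $(\kappa,1)$ according to Lemma~\ref{general}.

For a stable pair $(X,\Delta)$ of type $(e,v)$ and $y\in T$ we define
$$
E(X,\Delta,y)=\psi^*\{Q_y=0\}.
$$

\begin{lemma}\label{E}
\begin{enumerate}
\item[(i)] $E(X,\Delta,y)$ is an effective Cartier divisor, linearly
equivalent to $\kappa b(K_X+\Delta)$. It contains no log canonical center of
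positive dimension.
\item[(ii)] If an isomorphism $(X,\Delta)\to(X',\Delta')$ maps the support
of $E(X,\Delta,y)$ onto that of $E(X',\Delta',y')$, then $y=y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The scheme $X$ is reduced, and $\psi$ is finite. So (i) follows from
Lemma~\ref{general}(a), applied to the images of the components and of the
centers. An isomorphism commutes with $\psi$. In the situation of (ii) the
forms $Q_y$ and $Q_{y'}$ thus have the same zero set on $\psi(X)$, and
Lemma~\ref{general}(b) applies.
\end{proof}

For a family $p:X\to S$ in $\fF$ let $D_2$ be the pull-back of $\{Q=0\}$
under
$$
(\psi,\mu\circ p):X\to\PP^n\times T.
$$
It is a relative Cartier divisor with fibers $E(X_s,\Delta_s,\mu(s))$. The
geometric fibers of $(X,\Delta),D_2$ are klt stable minimal models whose
contraction is the identity. They have fixed data $\Xi_2$, with
$\Gamma_2=\{1\}$ and $\sigma_2(t)=v(1+\kappa bt)^d$. We choose a rational
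number $t_2>0$ such that
\begin{equation}\label{t2}
t_2\leq\tau(\Xi_2)\qquad\text{and}\qquad t_2\,\kappa b^dv<t_1c_1,
\end{equation}
and we set
\begin{equation}\label{D}
D=t_1D_1+t_2D_2.
\end{equation}

\begin{proposition}\label{record}
The divisors {\rm (\ref{D})} define a rule $\fR$ on $\fF$. If two geometric
objects of $\fF$ yield isomorphic stable minimal models under $\fR$, they
have the same image under $\mu$.
\end{proposition}

\begin{proof}
The construction commutes with isomorphisms and base change, and on the
fibers
$$
D\equiv t_1(1+t_2\kappa b)D_1+t_2\kappa b(K_X+B).
$$
So $D$ defines a rule by Lemma~\ref{isrule}.

On a geometric fiber $L=\psi^*\cO(1)$ is an ample line bundle. Hence every
coefficient of $D_2$ is at most $D_2\cdot L^{d-1}=\kappa b^dv$. The
coefficients of $D_1$ lie in $c_1\ZZ$, and (\ref{t2}) gives
$$
D_1=c_1\Big\lfloor\frac{D}{t_1c_1}\Big\rfloor .
$$
An isomorphism which respects $B$ and $D$ thus respects $\Delta$ and $D_2$.
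The claim follows from Lemma~\ref{E}(ii).
\end{proof}

We denote the data of $\fR$ by $\Xi'$.

\section{One-parameter degenerations}\label{degen}
We keep the notation of Section~\ref{param}. Let $R$ be the local ring of a
smooth curve over $k$ at a closed point, with quotient field $K$. Let a
$\Xi_1$-stable minimal model $(X,B),D_1$ over $K$ be given, with $(X,B)$
klt, together with a point $y\in T(K)$. Since $T$ is projective, $y$ extends
to $\Spec R$. We denote its special value by $y_0$. As before we set
$\Delta=B+t_1D_1$, $D_2=E(X,\Delta,y)$, and $D=t_1D_1+t_2D_2$. We want to
recover $y_0$ from the limit of $(X,B),D$.

After a finite extension of $K$, Theorem~\ref{birkar}(iii) provides
extensions over $R$ of the three stable minimal models
$$
(X,B),D_1,\qquad (X,\Delta),D_2,\qquad (X,B),D.
$$
The total spaces of the first two will be called $\cX$ and $\cY$, and their
special fibers $X_0$ and $Y_0$. Both total spaces are normal, as the generic
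fiber is normal and the special fibers are reduced. The closures of $B$,
$\Delta$ and $D_i$ in $\cX$ are denoted by $\cB_\cX$, $\Delta_\cX$ and
$\cD_{i,\cX}$, their restrictions to $X_0$ by $B_{X_0}$, $\Delta_{X_0}$ and
$D_{i,X_0}$, and similarly for $\cY$.

The family $(\cX,\Delta_\cX)$ is stable of type $(e,v)$. So $(\psi,y)$ is
defined on $\cX$. By Lemma~\ref{E}(i) the pull-back $\cE$ of $\{Q=0\}$ is a
relative Cartier divisor, and
\begin{equation}\label{flat}
\cE=\cD_{2,\cX},\qquad \cE|_{X_0}=E(X_0,\Delta_{X_0},y_0).
\end{equation}
However, $\cE$ may pass through a zero-dimensional log canonical center of
$X_0$. In this case $\cY$ differs from $\cX$.

\begin{lemma}\label{crepant}
The identity of $X$ extends to a morphism $g:\cY\to\cX$, and
$$
K_\cY+\cB_\cY=g^*(K_\cX+\cB_\cX),\qquad \cD_{1,\cY}=g^*\cD_{1,\cX}.
$$
\end{lemma}

\begin{proof}
The pairs $(\cX,\Delta_\cX+X_0)$ and $(\cY,\Delta_\cY+Y_0)$ are log
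canonical. We denote their log discrepancies by $a_\cX$ and $a_\cY$. Let
$\pi:V\to\cX$ and $\pi':V\to\cY$ be a common resolution, and let
$$
\Theta=\pi'^*(K_\cY+\Delta_\cY+Y_0)-\pi^*(K_\cX+\Delta_\cX+X_0).
$$
The coefficient of a prime divisor $F$ in $\Theta$ is $a_\cX(F)-a_\cY(F)$.
It vanishes, if $F$ dominates $\Spec R$.

If $F$ is a component of $Y_0$, then $a_\cY(F)=0$. So $\pi'_*\Theta\geq0$.
Since $K_\cX+\Delta_\cX$ is ample over $R$, the divisor $-\Theta$ is
$\pi'$-nef, and the negativity lemma (\cite[Lemma~3.39]{km}) gives
$\Theta\geq0$. Since $K_\cY+\Delta_\cY$ is nef over $R$, the same argument
with the roles exchanged gives $\Theta\leq0$. Hence $\Theta=0$.

A curve which is contracted by $\pi'$ now has degree zero on
$\pi^*(K_\cX+\Delta_\cX)$, so it is contracted by $\pi$. As $\cY$ is normal,
we obtain the morphism $g$, and
\begin{equation}\label{crep}
K_\cY+\Delta_\cY=g^*(K_\cX+\Delta_\cX).
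\end{equation}

Let $F$ be a component of $Y_0$. We have $a_\cX(F)=a_\cY(F)=0$. The log
discrepancy of $F$ with respect to $(\cX,\Delta_\cX+t_1\cD_{1,\cX}+X_0)$ is
therefore $-t_1\ord_F(\cD_{1,\cX})$. This pair is log canonical by
(\ref{slack}), so $\ord_F(\cD_{1,\cX})=0$. Thus $g^*\cD_{1,\cX}$ has no
component in $Y_0$ and equals $\cD_{1,\cY}$. The remaining formula follows
from (\ref{crep}).
\end{proof}

\begin{lemma}\label{limit}
The limit of $(X,B),D$ is
$$
(Y_0,B_{Y_0}),\quad t_1D_{1,Y_0}+t_2D_{2,Y_0}.
$$
\end{lemma}

\begin{proof}
Let $\cD=t_1\cD_{1,\cY}+t_2\cD_{2,\cY}$. Since $t_2\leq\tau(\Xi_2)$, the
family $(\cY,\cB_\cY+\cD)$ is stable. By Lemma~\ref{crepant}
$$
K_\cY+\cB_\cY+t\cD=(1-t)\,g^*(K_\cX+\cB_\cX)+t\,(K_\cY+\cB_\cY+\cD).
$$
The divisor $K_\cX+\cB_\cX$ is nef over $R$. Hence for rational $0<t\leq1$
the left hand side is $\QQ$-Cartier and ample over $R$. The pair
$(\cY,\cB_\cY+t\cD+Y_0)$ is log canonical, since this holds for $t=1$. So
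$(\cY,\cB_\cY+t\cD)$ is a stable family for all these $t$. For small $t$ the
same is true for the extension of $(X,B),D$. The two families have the same
generic fiber, so they are isomorphic.
\end{proof}

\begin{proposition}\label{finite}
For a given $\Xi'$-stable minimal model over $k$, only finitely many points
$y_0\in T$ arise from degenerations as above, for which it is the limit of
$(X,B),D$.
\end{proposition}

\begin{proof}
By Lemma~\ref{limit} we can write the given model as $(Y_0,B_{Y_0}),D_0$,
and each such degeneration yields a decomposition
$$
D_0=t_1D_{1,Y_0}+t_2D_{2,Y_0}.
$$
Here $D_{1,Y_0}/c_1$ and $D_{2,Y_0}$ are effective integral cycles, so that
there are only finitely many decompositions. We show that the decomposition
determines $y_0$.

The restriction $g_0:Y_0\to X_0$ of $g$ is surjective with connected fibers,
because $g$ is birational and $\cX$ is normal. The finite part of its Stein
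factorization is a bijective morphism from a reduced scheme to $X_0$. It is
an isomorphism, as $X_0$ is seminormal and the characteristic is zero. Hence
$g_{0*}\cO_{Y_0}=\cO_{X_0}$. By (\ref{crep})
$$
K_{Y_0}+B_{Y_0}+t_1D_{1,Y_0}=g_0^*(K_{X_0}+\Delta_{X_0}),
$$
where $K_{X_0}+\Delta_{X_0}$ is ample. So $g_0$ is the contraction defined
by the left hand side, and it depends only on the decomposition.

The specialization of cycles commutes with proper push-forward
(\cite[\S 20.3]{ful}). Together with (\ref{flat}) this gives the following
equations for cycles of dimension $d-1$:
$$
\Delta_{X_0}=g_{0*}(B_{Y_0}+t_1D_{1,Y_0}),\qquad
[E(X_0,\Delta_{X_0},y_0)]=g_{0*}D_{2,Y_0}.
$$
Thus the decomposition determines the stable pair $(X_0,\Delta_{X_0})$
together with the support of $E(X_0,\Delta_{X_0},y_0)$, up to isomorphism.
By Lemma~\ref{E}(ii) it determines $y_0$.
\end{proof}

\begin{proposition}\label{nopoint}
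If $(X_0,B_{X_0})$ has no log canonical center of dimension zero, the limit
of $(X,B),D$ is
$$
(X_0,B_{X_0}),\quad t_1D_{1,X_0}+t_2E(X_0,\Delta_{X_0},y_0).
$$
\end{proposition}

\begin{proof}
By (\ref{slack}) a divisor over $X_0$ with log discrepancy zero for
$(X_0,\Delta_{X_0})$ has order zero along $D_{1,X_0}$. So the log canonical
centers of $(X_0,\Delta_{X_0})$ are those of $(X_0,B_{X_0})$. They have
positive dimension, and by Lemma~\ref{E}(i) none of them lies in
$E(X_0,\Delta_{X_0},y_0)$. This applies in particular to the components of
the double locus. Hence $\cE$ is a relative Mumford divisor, and
$(\cX,\Delta_\cX+\varepsilon\cE)$ is locally stable for small
$\varepsilon>0$. As $\cE$ is relatively ample,
$$
\big(\cX,\ \cB_\cX+t(t_1\cD_{1,\cX}+t_2\cE)\big)
$$
is a stable family for all small $t>0$. We conclude as in
Lemma~\ref{limit}.
\end{proof}

\section{Comparison of compactifications}
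\begin{proof}[Proof of Theorem~\ref{compar}]
In case (iii) the rule $\fR_1$ is given. Otherwise we take the rule of
Theorem~\ref{main}. In case (i) we choose any projective compactification
$T$ of $M$, which exists by Corollary~\ref{qf}. Let $\mu$ be the composition
$\fF\to M\subset T$, and let $\fR$ be the rule of Section~\ref{param}. By
Proposition~\ref{record} the morphism $\rho_\fR$ is injective on geometric
points. With Zariski's main theorem this proves (i).

Now let $M$ and $T$ be normal. We can disregard isolated points of $M$. Let
$$
\Sigma\subset\ol M_\fR\times T
$$
be the reduced closure of the diagonal copy of $M$. Both projections of
$\Sigma$ are proper, and they are birational on each component.

Let $(z,y_0)$ be a closed point of $\Sigma$. There is a morphism
$\Spec R\to\Sigma$, with $R$ as in Section~\ref{degen}, which maps the
closed point to $(z,y_0)$ and the generic point into $M$. Over the algebraic
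closure of $K$ the latter point corresponds to an object of $\fF$. After a
finite extension of $K$, the pair $(X,B)$ of this object and its divisor
$D_1$ are defined over $K$. With the induced point $y\in T(K)$ we are in the
situation of Section~\ref{degen}, and $D$ is the divisor of the rule $\fR$.
The extension of $(X,B),D$ defines a morphism $\Spec R\to M_{\Xi'}$. It
agrees with
$$
\Spec R\to\Sigma\to\ol M_\fR\to M_{\Xi'}
$$
at the generic point, hence everywhere. So the limit of $(X,B),D$ is the
stable minimal model which corresponds to the image of $z$.

By Proposition~\ref{finite} there are only finitely many $y_0$ for a given
$z$. Hence $\Sigma\to\ol M_\fR$ is finite and birational. It is an
isomorphism, since $\ol M_\fR$ is normal. The second projection is the
morphism required in (ii).

In case (iii) the same argument shows that the limit
$(X_0,B_{X_0}),D_{1,X_0}$ corresponds to the image of $y_0$ under
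$T\to\ol M_{\fR_1}\to M_{\Xi_1}$. By Proposition~\ref{nopoint} the point
$y_0$ then determines the limit of $(X,B),D$, that is, the image of $z$ in
$M_{\Xi'}$. The morphism $\ol M_\fR\to M_{\Xi'}$ is finite. So $\Sigma\to T$
is finite and birational, hence also an isomorphism.
\end{proof}

\begin{corollary}
Let $M$ be normal. Any finitely many compactifications of $M$ defined by
rules are dominated by a compactification defined by a rule. If $M$ is
irreducible, not proper, and of dimension at least two, there is no finest
one.
\end{corollary}

\begin{proof}
We apply Theorem~\ref{compar}(ii), first to the normalized closure of $M$ in
the product of the given compactifications, and then to the normalized
blow-up of a closed boundary point of $\ol M_\fR$.
\end{proof}

\begin{remark}
Let $k=\mathbb C$, and let $M$ be the moduli space of primitively polarized
K3 surfaces of given degree with rational double points. Let $T$ be the
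blow-up of a projective toroidal compactification at a general point of a
boundary divisor. Toroidal modifications are isomorphisms near such a point.
So no toroidal compactification dominates $T$, and no semitoroidal one does.
Theorem~\ref{compar} thus gives a rule which is defined on all of $M$, and
whose compactification is not semitoroidal, in contrast to the
compactifications by recognizable divisors in \cite{ae}.
\end{remark}

\begin{thebibliography}{GKZ}

\bibitem[Al]{al} Alexeev, V.: Complete moduli in the presence of semiabelian
group action. Ann.\ of Math.\ {\bf 155} (2002), 611--708.

\bibitem[AE]{ae} Alexeev, V., Engel, P.: Compact moduli of K3 surfaces.
Ann.\ of Math.\ {\bf 198} (2023), 727--789.

\bibitem[Bi1]{bi1} Birkar, C.: Geometry of polarised varieties. Publ.\
Math.\ IH\'ES {\bf 137} (2023), 47--105.

\bibitem[Bi2]{bi2} Birkar, C.: Moduli of algebraic varieties.
arXiv:2211.11237.

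\bibitem[Bi3]{bi3} Birkar, C.: Functorial divisor rules and moduli of
polarised varieties. arXiv:2612.25799.

\bibitem[Fuj]{fu} Fujino, O.: Semipositivity theorems for moduli problems.
Ann.\ of Math.\ {\bf 187} (2018), 639--665.

\bibitem[Ful]{ful} Fulton, W.: Intersection theory. Second edition,
Springer, 1998.

\bibitem[GLL]{gll} Gabber, O., Liu, Q., Lorenzini, D.: Hypersurfaces in
projective schemes and a moving lemma. Duke Math.\ J.\ {\bf 164} (2015),
1187--1270.

\bibitem[GKZ]{gkz} Gelfand, I.M., Kapranov, M.M., Zelevinsky, A.V.:
Discriminants, resultants, and multidimensional determinants. Birkh\"auser,
1994.

\bibitem[Ji]{ji} Jiang, X.: Boundedness of klt good minimal models.
arXiv:2312.03313.

\bibitem[KeM]{kem} Keel, S., Mori, S.: Quotients by groupoids. Ann.\ of
Math.\ {\bf 145} (1997), 193--213.

\bibitem[Ko1]{ko1} Koll\'ar, J.: Non-quasi-projective moduli spaces. Ann.\
of Math.\ {\bf 164} (2006), 1077--1096.

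\bibitem[Ko2]{ko2} Koll\'ar, J.: Families of varieties of general type.
Cambridge Tracts in Mathematics {\bf 231}, Cambridge University Press, 2023.

\bibitem[KM]{km} Koll\'ar, J., Mori, S.: Birational geometry of algebraic
varieties. Cambridge Tracts in Mathematics {\bf 134}, Cambridge University
Press, 1998.

\bibitem[KX]{kx} Koll\'ar, J., Xu, C.: Moduli of polarized Calabi-Yau pairs.
Acta Math.\ Sin.\ (Engl.\ Ser.) {\bf 36} (2020), 631--637.

\bibitem[KP]{kp} Kov\'acs, S., Patakfalvi, Zs.: Projectivity of the moduli
space of stable log-varieties and subadditivity of log-Kodaira dimension.
J.\ Amer.\ Math.\ Soc.\ {\bf 30} (2017), 959--1021.

\bibitem[ST]{st} Schumacher, G., Tsuji, H.: Quasi-projectivity of moduli
spaces of polarized varieties. Ann.\ of Math.\ {\bf 159} (2004), 597--639.

\bibitem[V]{v} Viehweg, E.: Quasi-projective moduli for polarized manifolds.
Springer, 1995.

\end{thebibliography}
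\end{document}
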